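\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dtt}{\frac{\d t}{t}}
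\newcommand{\nrm}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title[Atoms for Hardy spaces on open sets]{A direct construction of atoms for Hardy spaces adapted to elliptic operators on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B30, 35J25. Secondary: 47F10.}
\keywords{Hardy spaces, atoms, mixed boundary conditions, square functions}

\begin{document}

\begin{abstract}
Let $L=-\Div(A\nabla\cdot)$ carry mixed boundary conditions on a rough open set. Bechtel and B\"ohnlein proved that its square function Hardy space $\H^1_L$ is an atomic space $\H^1_D$ determined by the Dirichlet part $D$ of the boundary. We give a short proof that constructs the atoms. The main step is to cut off the flux $A\nabla u$ of a molecule $Lu$, after which the weak formulation supplies the cancellation away from $D$. No duality theory is needed, and the porosity of $D$ assumed in the original theorem can be dropped.
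\end{abstract}

\maketitle

\section{Introduction}

A function in the classical Hardy space $\H^1(\R^d)$ can be recognized by its square function or by its decomposition into atoms. The first description involves the Laplacian, while the second involves only balls and mean values. For an elliptic operator $L=-\Div(A\nabla\cdot)$ on an open set $O\subseteq\R^d$, the square function still makes sense and defines a space $\H^1_L$. One would like to describe this space, too, without reference to the operator.

Auscher and Russ~\cite{AR} did so on strongly Lipschitz domains, assuming H\"older--Gaussian bounds for the heat kernel. Neumann conditions lead to the atoms of Coifman and Weiss~\cite{CW}, and Dirichlet conditions to those of Miyachi~\cite{Mi}, which need no cancellation near the boundary. Self-adjoint operators on more general domains were studied in~\cite{BDL}, and real Dirichlet operators on bounded non-tangentially accessible domains in~\cite{YY2}. Bechtel and B\"ohnlein~\cite{BB} then treated complex coefficients and mixed boundary conditions on rough, possibly disconnected sets. Their space $\H^1_D$ is built from atoms that have mean value zero unless they are close to the Dirichlet part $D\subseteq\partial O$, and their main theorem states that $\H^1_L=\H^1_D$.

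The hard inclusion is $\H^1_L\subseteq\H^1_D$. In~\cite{BB} it is obtained by introducing spaces $\mathrm{BMO}_D$ and $\mathrm{VMO}_D$, proving $(\H^1_D)^*=\mathrm{BMO}_D$ and $(\mathrm{VMO}_D)^*=\H^1_D$, and establishing a Carleson measure estimate. The latter rests on an approximate conservation property and on porosity of $D$. A further approximation, based on the theory of pre-adapted Hardy spaces, leads from $\L^2$ to $\L^1$. This raises two questions.
\begin{enumerate}
\item Can the atoms be written down directly?
\item Is porosity of $D$ needed?
\end{enumerate}
We answer both with a proof that uses none of these tools. The precise statement is Theorem~\ref{thm:main}.

\begin{thm}
Let $O$ be interior thick, locally uniform near $N=\partial O\setminus D$, and have fat complement away from $N$. If the heat kernel of $L$ has H\"older--Gaussian bounds, then $\H^1_L=\H^1_D$.
\end{thm}

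This is \cite[Thm.~5.7]{BB} with the porosity assumption removed. The gain is not only formal.

\begin{example}
Let $C=\{0\}\cup\{\pm 1/n : n\geq1\}$, $O=(-2,2)^2\setminus(C\times[-1,1])$ and $D=\partial O$. Then $O$ has full measure in the square, $N$ is empty, and every point of $D$ lies on a segment of length one in $D$. Hence the geometric hypotheses hold, and the Dirichlet Laplacian has the required kernel bounds by \cite[Thms.~1.1 \& 1.2]{BCE}. But $D$ is not porous: for $r<1$, every ball in $\ball(0,r)\setminus\partial O$ has radius at most $r^2$.
\end{example}

The idea is the following. A stopping time argument and a reproducing formula split $f\in\H^1_L$ into molecules, that is, functions $Lu$ which decay quickly away from a ball. For a smooth cutoff $\eta$ consider
\[
-\Div(\eta A\nabla u)=\eta\,Lu-A\nabla u\cdot\nabla\eta .
\]
This function is supported in the support of $\eta$. If that support misses $D$, then $\eta$ is a test function for $L$, so the integral vanishes. If it meets $D$, then $\H^1_D$ asks for no cancellation. In both cases we have a multiple of an atom, and letting $\eta$ increase to $1$ decomposes $Lu$. The shape of $D$ plays no role.

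Several ingredients are borrowed. The route from square functions to molecules is that of Coifman, Meyer and Stein~\cite{CMS}, adapted to operators in~\cite{AMR,HM}. Lemma~\ref{lem:stopping} is a form of their atomic decomposition of tent spaces, see also~\cite{Russ}; we prove it using half-density sets in the manner of~\cite{CF}. For Dirichlet conditions on Lipschitz domains, molecules were broken into atoms by means of annuli and Whitney cubes in~\cite{YY1}. Viewing an atom as a derivative, and localizing its potential, comes from Hardy spaces of differential forms~\cite{LM,AMR,BD}. Our contribution is to apply this device to the flux, where it produces exactly the atoms of~\cite{BB}, and to arrange the argument so that it runs in $\L^1$ and treats the heat and Poisson square functions together. For the easier inclusion $\H^1_D\subseteq\H^1_L$ we use a condensed version of the argument in~\cite{BB}.

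No result of~\cite{BB} is used. Beyond textbook material we quote only a boundary Poincar\'e inequality and the $\L^2$ off-diagonal estimates, stated in \eqref{eq:P} and \eqref{eq:OD}.

\subsection*{Notation}
Throughout, $d\geq2$, the set $O\subseteq\R^d$ is open and non-empty with diameter $R\in(0,\infty]$, the set $D\subseteq\partial O$ is closed, and $N=\partial O\setminus D$. Function spaces are taken over $O$. We write $\ball(x,r)$ for the open Euclidean ball, $O(x,r)=\ball(x,r)\cap O$, $\d(E,F)$ for the distance of two sets, $N_\delta$ for the open $\delta$-neighborhood of $N$, and $s\wedge t=\min\{s,t\}$. Implicit constants, and the constant $c>0$ in exponentials, depend only on $O$, $D$ and $L$ and may change from line to line.

\section{The geometry and the operator}\label{sec:setup}

\subsection{Geometric hypotheses}

\begin{assumptions}
The following conditions are in force from now on.
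\begin{enumerate}[leftmargin=4.5em]
\item[(UITC)] One has $|O(x,r)|\gtrsim r^d$ for $x\in O$ and $r<R$. Equivalently, $|O(x,r)|\simeq(r\wedge R)^d$ for $x\in O$ and all $r>0$.
\item[(LU)] There are $\varepsilon\in(0,1]$, $\delta\in(0,\infty]$ and $C>0$ as follows. Distinct points $x,y\in O\cap N_\delta$ with $|x-y|<\delta$ are joined by a curve in $O$ of length at most $|x-y|/\varepsilon$ whose points $z$ satisfy\footnote{This is the condition from \cite{BEH,BCE} to which \cite{BB} refers. There the set $\partial O\cap N_\delta$ is misprinted as $\partial N_\delta\cap O$.}
\[
\d(z,\partial O\cap N_\delta)\geq\varepsilon|z-x||z-y|/|x-y|.
\]
Connected components of $O$ whose boundary meets $N$ have diameter at least $C\delta$.
\item[(Fat)] There is $\delta'>0$ such that for $x\in D$ and $r\leq1$ the $2$-capacity of $\overline{\ball(x,r)}\setminus O$ relative to $\ball(x,2r)$ is $\gtrsim r^{d-2}$, and the same holds for $\overline{\ball(x,r)}\cap D$ if $x\in D\cap N_{\delta'}$.
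\end{enumerate}
\end{assumptions}

Let $\W^{1,2}_D$ be the closure in $\W^{1,2}$ of $\rC_D^\infty=\{\phi|_O:\phi\in\rC_{\mathrm c}^\infty(\R^d\setminus D)\}$. We use (LU) and (Fat) in only two ways. First, points of $O\cap N_\delta$ at distance less than $\delta$ lie in the same connected component of $O$. This survives when $\delta$ is decreased, so we take $\delta$ finite. Second, by \cite[Prop.~3.9]{BCE} there are $r_0>0$ and $c_1\geq1$ such that
\begin{equation}\label{eq:P}
\|u\|_{\L^2(O(x,r))}\lesssim r\|\nabla u\|_{\L^2(O(x,c_1r))}\qquad(u\in\W^{1,2}_D,\ x\in D,\ r\leq r_0).
\end{equation}
The next lemma is a known consequence~\cite{BCE}.

\begin{lemma}\label{lem:vanish}
If $w\in\W^{1,2}_D$ is H\"older continuous on $O$, then its continuous extension to $\overline O$ vanishes on $D$.
\end{lemma}

\begin{proof}
Otherwise we may assume $w(x)=2$ for some $x\in D$. Take $\theta\in\rC^\infty(\R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. The map $v\mapsto\theta(\re v)$ preserves $\rC_D^\infty$ and is continuous on $\W^{1,2}$, so $u=\theta(\re w)\in\W^{1,2}_D$. As $u=1$ near $x$, this contradicts~\eqref{eq:P} for small $r$.
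\end{proof}

\begin{definition}
Let $(O_m)_m$ be the bounded connected components of $O$ whose boundary misses $D$, and let $O_D=O\setminus\bigcup_mO_m$. The sets $O_m$ and $O_D$ are the \textbf{components} of $O$. If $x$ lies in the component $O'$, put $B(x,r)=\ball(x,r)\cap O'$. The \textbf{space $\L^1_0$} consists of all $f\in\L^1$ with integral zero over each $O_m$.
\end{definition}

\subsection{The operator in $\L^2$}

Let $A\in\L^\infty(O;\C^{d\times d})$ and $\fa(u,v)=\int_OA\nabla u\cdot\overline{\nabla v}\,\d x$. We assume that $\re\fa(u,u)\geq\lambda\|\nabla u\|_2^2$ for some $\lambda>0$ and all $u\in\W^{1,2}_D$. The operator $L$ is associated with $\fa$ on $\W^{1,2}_D$, so that
\begin{equation}\label{eq:weak}
(Lu\,|\,v)=\fa(u,v)\qquad(u\in\mathsf D(L),\ v\in\W^{1,2}_D).
\end{equation}
Then $-L$ generates a bounded holomorphic contraction semigroup on $\L^2$, and $L^*$ is the operator of the same kind with matrix $A^*$. By \cite[Prop.~2.5]{BCE}, for $t>0$, measurable $E,F\subseteq O$ and $v\in\L^2$ vanishing outside $E$,
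\begin{equation}\label{eq:OD}
\|\e^{-t^2L}v\|_{\L^2(F)}+\|t\nabla\e^{-t^2L}v\|_{\L^2(F)}\lesssim\e^{-c\,\d(E,F)^2/t^2}\|v\|_2 .
\end{equation}

Fix either $\varphi(z)=z\e^{-z}$ or $\varphi(z)=\sqrt z\e^{-\sqrt z}$, and put
\[
T_t=t^2L\e^{-t^2L}\qquad\&\qquad Q_t=\varphi(t^2L).
\]
In both cases $Q_t$ is an average of the operators $T_s$:
\begin{equation}\label{eq:sub}
Q_t=\int_0^\infty T_{\sigma t}\,\nu(\d\sigma),\qquad\nu=\delta_1\quad\text{or}\quad\nu=\tfrac{2}{\sqrt\pi}\,\sigma^{-2}\e^{-1/(4\sigma^2)}\,\d\sigma,
\end{equation}
respectively. For the second case, apply $-t\partial_t$ to the subordination formula $\e^{-t\sqrt L}=\pi^{-1/2}\int_0^\infty\sigma^{-2}\e^{-1/(4\sigma^2)}\e^{-\sigma^2t^2L}\,\d\sigma$, see \cite[p.~169]{Fa}. Note that $\int_0^\infty(\sigma\wedge1)^{-p}\,\nu(\d\sigma)<\infty$ for every $p\geq0$.

\begin{lemma}\label{lem:L2}
The bound \eqref{eq:OD} also holds for $\|T_tv\|_{\L^2(F)}$, and
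\[
\int_0^\infty\bigl(\|T_tv\|_2^2+\|T_t^*v\|_2^2+\|Q_tv\|_2^2\bigr)\dtt\lesssim\|v\|_2^2\qquad(v\in\L^2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weak},
\[
|(T_tv\,|\,w)|\lesssim\int_O|t\nabla\e^{-t^2L/2}v|\,|t\nabla\e^{-t^2L^*/2}w|\,\d x .
\]
Let $v$ and $w$ vanish outside $E$ and $F$. Every point is at distance at least $\d(E,F)/2$ from one of these sets, so \eqref{eq:OD} for $L$ and $L^*$ gives the first claim. The same inequality gives $\|T_tv\|_2\lesssim\|t\nabla\e^{-t^2L/2}v\|_2$. Now integrate $2\lambda\|\nabla\e^{-sL}v\|_2^2\leq-\partial_s\|\e^{-sL}v\|_2^2$ over $s=t^2/2$ to bound the term with $T_t$. The adjoint is treated in the same way, and $Q_t$ by \eqref{eq:sub} and Minkowski's inequality.
\end{proof}

\subsection{Kernel bounds}

\begin{definition}
Let $\mu\in(0,1]$. The operator $L$ has \textbf{property $\mathrm G(\mu)$} if $\e^{-t^2L}$ has an integral kernel $K_t$ such that, for $0<t<R$ and $x,x',y,y'\in O$,
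\begin{align}
|K_t(x,y)|&\lesssim t^{-d}\e^{-c|x-y|^2/t^2},\label{eq:G2}\\
|K_t(x,y)-K_t(x',y')|&\lesssim t^{-d-\mu}(|x-x'|+|y-y'|)^\mu.\label{eq:G3}
\end{align}
\end{definition}

We assume $\mathrm G(\mu)$ for the rest of the paper.

\begin{lemma}\label{lem:kernel}
For all $t>0$, the operators $\e^{-t^2L}$ and $T_t$ have kernels that are $\lesssim(t\wedge R)^{-d}\e^{-c|x-y|^2/t^2}$ in modulus. For $0<t<R$ and $v\in\L^2$,
\begin{equation}\label{eq:Q}
|Q_tv(x)|\lesssim\int_O\frac{t\,|v(y)|}{(t+|x-y|)^{d+1}}\,\d y .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=(t\wedge R)/2$. Each of the first two operators has the form $\e^{-\tau^2L}M\e^{-\tau^2L}$, where $M$ is $\e^{-s^2L}$ or $(t/s)^2T_s$ with $s^2=t^2-2\tau^2\simeq t^2$. Its kernel is $\int_OK_\tau(x,\cdot)\,M[K_\tau(\cdot,y)]\,\d z$. By \eqref{eq:G2}, for every $\rho\geq0$,
\[
\|K_\tau(x,\cdot)\|_{\L^2(O\setminus\ball(x,\rho))}+\|K_\tau(\cdot,y)\|_{\L^2(O\setminus\ball(y,\rho))}\lesssim\tau^{-d/2}\e^{-c\rho^2/t^2}.
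\]
Split both factors at $\rho=|x-y|/3$. Use the off-diagonal bound for $M$ on the two inner parts, and its $\L^2$-boundedness on the other three terms. This gives the kernel bound.

For $\nu=\delta_1$, \eqref{eq:Q} follows at once. For the other measure, insert the kernel bound into \eqref{eq:sub} and write $\rho=|x-y|$. The range $\sigma t<R$ contributes at most a multiple of
\[
t^{-d}\int_0^\infty\sigma^{-d-2}\e^{-c(1+\rho/t)^2/\sigma^2}\,\d\sigma\simeq t\,(t+\rho)^{-d-1}.
\]
If $R<\infty$, the remaining range contributes at most a multiple of $R^{-d}\int_{R/t}^\infty\sigma^{-2}\,\d\sigma=tR^{-d-1}$, and $t+\rho\leq2R$.
\end{proof}

Consequently, $\e^{-t^2L}$ and $T_t$ for $t>0$, and $Q_t$ for $t<R$, are uniformly bounded for the norms of $\L^1$ and $\L^\infty$. We extend them to $\L^1$ by continuity. They map $\L^1$ into $\L^2$ with norm $\lesssim(t\wedge R)^{-d/2}$.

\begin{lemma}\label{lem:comp}
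Each $O_m$ has distance at least $\delta$ from $O\setminus O_m$ and from $D$. If $R=\infty$, then $O=O_D$. Moreover, $|B(x,r)|\simeq(r\wedge R)^d$ for $x\in O$ and $r>0$.
\end{lemma}

\begin{proof}
Suppose that $x\in O_m$ and $y\in O\setminus O_m$ satisfy $|x-y|<\delta$. The segment between them meets $\partial O_m\subseteq N$. Thus $x,y\in N_\delta$, and they lie in the same connected component, which is absurd. Since $D$ misses $\overline{O_m}$, it lies in the closure of $O\setminus O_m$. This proves the first claim.

It follows that $\1_{O_m}\in\rC_D^\infty$ and $L\1_{O_m}=0$. Hence $\e^{-t^2L}\1_{O_m}=\1_{O_m}$, and \eqref{eq:G2} gives $1\lesssim t^{-d}|O_m|$ for all $t<R$. So there is no $O_m$ if $R=\infty$, and the last claim is then (UITC). If $R<\infty$, it follows from $O(x,r\wedge\delta)\subseteq B(x,r)\subseteq O(x,r)$.
\end{proof}

\section{The $D$-adapted atomic space}\label{sec:atoms}

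\subsection{Definitions}

The following notions are those of~\cite{BB}.

\begin{definition}
Let $x$ lie in the component $O'$. The ball $B=B(x,r)$ is \textbf{near $D$} if $\ball(x,2r)$ meets $D\cap\partial O'$. An \textbf{atom} associated with $B$ is a function $a$ that vanishes almost everywhere outside $B$, satisfies $\|a\|_2\leq|B|^{-1/2}$, and has integral zero unless $B$ is near $D$. The \textbf{space $\H^1_D$} consists of all sums $f=\sum_j\lambda_ja_j$ with atoms $a_j$ and $(\lambda_j)_j\in\ell^1$. Its norm is the infimum of $\sum_j|\lambda_j|$ over all such representations.
\end{definition}

Lemma~\ref{lem:comp} implies $D\subseteq\partial O_D$. So $B(x,r)$ is near $D$ exactly when $x\in O_D$ and $\ball(x,2r)$ meets $D$. Atoms belong to $\L^1_0$ and have $\L^1$-norm at most $1$. Therefore $\H^1_D\subseteq\L^1_0$ contractively. Absolutely convergent series converge in $\H^1_D$, as one sees by merging atomic decompositions, so this is a Banach space.

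All bookkeeping for the components is done by the projection
\[
\Pi f=f-\sum_m\Bigl(\fint_{O_m}f\,\d x\Bigr)\1_{O_m}.
\]
It is bounded on $\L^1$, contractive on $\L^2$, and the identity on $\L^1_0$.

\begin{lemma}\label{lem:Pi}
Let $g\in\L^2$.
\begin{enumerate}[(i)]
\item If $R<\infty$, then $\|\Pi g\|_{\H^1_D}\leq|O|^{1/2}\|g\|_2$.
\item Let $g$ vanish outside $O(x,r)$, where $x\in O$. If $\int_Og\,\d y=0$ or $\ball(x,r)$ meets $D$, then $\|\Pi g\|_{\H^1_D}\lesssim r^{d/2}\|g\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every non-empty component $O'$ is a ball $B(x,2R)$. If $O'=O_m$, then $\Pi g$ has integral zero on it. If $O'=O_D$, then $D\neq\varnothing$ because $O$ is bounded, so the ball is near $D$. Hence $\|\1_{O'}\Pi g\|_{\H^1_D}\leq|O'|^{1/2}\|\1_{O'}\Pi g\|_2$. Sum over $O'$ with the Cauchy--Schwarz inequality.

(ii) If $R<\infty$ and $r>\delta$, use (i). Otherwise Lemma~\ref{lem:comp} shows that $O(x,r)=B(x,r)$, and that $\ball(x,r)$ can meet $D$ only if $x\in O_D$. Hence $\Pi g=g$, and this is $|B(x,r)|^{1/2}\|g\|_2$ times an atom.
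\end{proof}

\subsection{Cutting off the flux}

The next lemma is the key step. It is the only place where the cancellation of atoms has to be produced from the boundary conditions.

\begin{lemma}\label{lem:flux}
Let $u\in\mathsf D(L)$, $x\in O$, $r>0$ and $\ball_j=\ball(x,2^jr)$. Suppose that $\|Lu\|_2\leq M$ and
\[
\|Lu\|_{\L^2(O\setminus\ball_j)}+r^{-1}\|\nabla u\|_{\L^2(O\setminus\ball_j)}\leq2^{-jd}M\qquad(j\geq1).
\]
Then $\|\Pi Lu\|_{\H^1_D}\lesssim r^{d/2}M$.
\end{lemma}

\begin{proof}
For $j\geq1$ choose $\eta_j\in\rC^\infty_{\mathrm c}(\ball_{j+1})$ with $0\leq\eta_j\leq1$, $\eta_j=1$ on $\ball_j$ and $|\nabla\eta_j|\lesssim r^{-1}$. Put
\[
w_0=0\qquad\&\qquad w_j=\eta_jLu-A\nabla u\cdot\nabla\eta_j .
\]
Then $w_j$ vanishes outside $\ball_{j+1}$, and $\|w_j-Lu\|_2\lesssim2^{-jd}M$ for $j\geq0$. If $\ball_{j+1}$ misses $D$, then $\eta_j|_O\in\rC^\infty_D$, and \eqref{eq:weak} gives
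\[
\int_Ow_j\,\d y=(Lu\,|\,\eta_j)-\fa(u,\eta_j)=0 .
\]
So Lemma~\ref{lem:Pi}~(ii) applies to $w_j-w_{j-1}$ on $\ball_{j+1}$ for every $j\geq1$, and
\[
\sum_{j\geq1}\|\Pi(w_j-w_{j-1})\|_{\H^1_D}\lesssim\sum_{j\geq1}(2^jr)^{d/2}2^{-jd}M\lesssim r^{d/2}M .
\]
The series $\sum_j\Pi(w_j-w_{j-1})$ therefore converges in $\H^1_D$. Its limit is $\Pi Lu$, since $w_j\to Lu$ in $\L^2$.
\end{proof}

\section{Identification of the two Hardy spaces}\label{sec:main}

\subsection{Square functions}

For a measurable function $F$ on $(0,R)\times O$ write $F_t=F(t,\cdot)$ and
\[
SF(x)=\Bigl(\int_0^R\fint_{O(x,t)}|F_t|^2\,\d y\,\dtt\Bigr)^{1/2},\qquad\nrm{F}=\Bigl(\int_0^R\|F_t\|_2^2\,\dtt\Bigr)^{1/2}.
\]
Fubini's theorem and (UITC) give, for measurable $U\subseteq O$,
\begin{equation}\label{eq:fubini}
\int_U(SF)^2\,\d x\simeq\int_0^R\int_O|F(t,y)|^2\,\frac{|U\cap O(y,t)|}{|O(y,t)|}\,\d y\,\dtt .
\end{equation}
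For $f\in\L^1$, the map $t\mapsto Q_tf$ is continuous with values in $\L^2$. It defines a measurable function $Qf$ on $(0,R)\times O$.

\begin{definition}
The \textbf{operator-adapted space $\H^1_L$} consists of all $f\in\L^1_0$ for which $\|f\|_{\H^1_L}=\|S(Qf)\|_1+\|f\|_1$ is finite.
\end{definition}

The function $S(Qf)$ is the local square function $S^{\mathrm{loc}}_{\varphi,L}(f)$ of~\cite{BB}.

\subsection{Statement and plan of the proof}

\begin{theorem}\label{thm:main}
Let $O\subseteq\R^d$ be open and $D\subseteq\partial O$ closed. Assume $\mathrm{(UITC)}$, $\mathrm{(LU)}$ and $\mathrm{(Fat)}$, and let $L$ have property $\mathrm G(\mu)$. Then, for either choice of $\varphi$,
\[
\H^1_L=\H^1_D
\]
with equivalent norms.
\end{theorem}

For $\H^1_D\subseteq\H^1_L$ we bound $Q_ta$ for an atom $a$ in two ways and take the smaller bound. For $\H^1_L\subseteq\H^1_D$ we cut $Qf$ into pieces that live over balls. Integrating a piece against $T_t$ gives a function to which Lemma~\ref{lem:flux} applies, and a reproducing formula shows that these functions add up to a multiple of $f$. If $O$ is bounded, there is also a remainder in $\L^2$.

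\subsection{The inclusion $\H^1_D\subseteq\H^1_L$}

\begin{proof}[Proof of the inclusion]
We know that $\H^1_D\subseteq\L^1_0$ contractively. If $f=\sum_j\lambda_ja_j$, then $Q_tf=\sum_j\lambda_jQ_ta_j$ in $\L^2$, so $S(Qf)\leq\sum_j|\lambda_j|S(Qa_j)$. It thus suffices to prove $\|S(Qa)\|_1\lesssim1$ for an atom $a$ associated with $B=B(x_0,r)$.

\textbf{Step 1: cancellation.} We claim that
\begin{equation}\label{eq:cancel}
\|Q_ta\|_\infty\lesssim r^\mu t^{-d-\mu}\qquad(0<t<R).
\end{equation}
Let $0<\tau<R$ and $v\in\L^1\cap\L^2$. By \eqref{eq:G3}, the function $w=\e^{-\tau^2L^*}v\in\W^{1,2}_D$ is $\mu$-H\"older continuous with constant $\lesssim\tau^{-d-\mu}\|v\|_1$. It vanishes on $D$ by Lemma~\ref{lem:vanish}. Take $z=x_0$ if $a$ has integral zero, and $z\in D\cap\ball(x_0,2r)$ otherwise. In both cases
\[
|(\e^{-\tau^2L}a\,|\,v)|=\Bigl|\int_Ba\,\overline{(w-w(z))}\,\d y\Bigr|\lesssim r^\mu\tau^{-d-\mu}\|v\|_1,
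\]
so $\|\e^{-\tau^2L}a\|_\infty\lesssim r^\mu\tau^{-d-\mu}$. Next, we have the factorization
\begin{equation}\label{eq:factor}
T_s=\frac{s^2}{s^2-\tau^2}\,T_{\sqrt{s^2-\tau^2}}\;\e^{-\tau^2L}\qquad(0<\tau\leq s/2).
\end{equation}
With $\tau=(s\wedge R)/2$ it yields $\|T_sa\|_\infty\lesssim r^\mu(s\wedge R)^{-d-\mu}$ for all $s>0$. Since $(\sigma t)\wedge R\geq(\sigma\wedge1)t$, the claim follows from \eqref{eq:sub}.

\textbf{Step 2: integration.} By \eqref{eq:fubini} and Lemmas~\ref{lem:L2} and~\ref{lem:comp},
\[
\|S(Qa)\|_{\L^1(O(x_0,2r))}\lesssim|O(x_0,2r)|^{1/2}\,\nrm{Qa}\lesssim|B|^{1/2}\|a\|_2\leq1 .
\]
Now let $\rho=|x-x_0|\geq2r$. For $y\in O(x,t)$ and $z\in B$ we have $t+|y-z|\geq\rho/2$, so \eqref{eq:Q} gives $|Q_ta(y)|\lesssim t\rho^{-d-1}$. Together with \eqref{eq:cancel},
\[
S(Qa)(x)\lesssim\Bigl(\int_0^\infty\min\{t\rho^{-d-1},\,r^\mu t^{-d-\mu}\}^2\,\dtt\Bigr)^{1/2}\simeq r^\gamma\rho^{-d-\gamma},
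\]
where $\gamma=\mu/(d+1+\mu)$. Here we split the integral at $t=\rho(r/\rho)^\gamma$, where the two bounds agree. The integral of $r^\gamma\rho^{-d-\gamma}$ over $\{x\in\R^d:\rho\geq2r\}$ is a finite constant independent of $r$.
\end{proof}

\subsection{The inclusion $\H^1_L\subseteq\H^1_D$}

We begin with the stopping time argument.

\begin{lemma}\label{lem:stopping}
Let $SF\in\L^1$. There are countably many points $x_j\in O$, radii $r_j>0$ and disjoint measurable sets $E_j\subseteq(0,r_j]\times O(x_j,r_j)$ such that $F=\sum_j\1_{E_j}F$ almost everywhere and
\[
\sum_jr_j^{d/2}\nrm{\1_{E_j}F}\lesssim\|SF\|_1 .
\]
\end{lemma}

\begin{proof}
For $k\in\Z$ put $\Omega_k=\{x\in O:SF(x)>2^k\}$ and
\[
\widehat\Omega_k=\bigl\{(t,y)\in(0,R)\times O:\ |\Omega_k\cap O(y,t)|>\tfrac12|O(y,t)|\bigr\}.
\]
The open sets $\widehat\Omega_k$ decrease. Their intersection is empty because $|\Omega_k|\to0$ as $k\to\infty$. If a measurable set $E\subseteq(0,R)\times O$ misses $\widehat\Omega_k$, and $W\subseteq O$ contains $O(y,t)$ for all $(t,y)\in E$, then \eqref{eq:fubini} gives
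\begin{equation}\label{eq:density}
\nrm{\1_EF}^2\lesssim\int_{W\setminus\Omega_k}(SF)^2\,\d x .
\end{equation}
For $W=O$ the right-hand side is at most $2^k\|SF\|_1$. Letting $k\to-\infty$, we see that $F=0$ almost everywhere outside $\bigcup_k\widehat\Omega_k$.

Fix $k$. For $(t,y)\in\widehat\Omega_k$ we have $t^d\lesssim|\Omega_k\cap\ball(y,t)|$, so these balls have bounded radii. Vitali's covering lemma selects countably many disjoint ones, $\ball_{k,i}$ of radius $t_{k,i}$, such that each of the balls is contained in some $5\ball_{k,i}$. By disjointness, $\sum_it_{k,i}^d\lesssim|\Omega_k|$.

Let $E_{k,i}$ consist of those $(t,y)\in\widehat\Omega_k\setminus\widehat\Omega_{k+1}$ for which $i$ is the first index with $\ball(y,t)\subseteq5\ball_{k,i}$. These sets partition $\bigcup_k\widehat\Omega_k$, and we associate with $E_{k,i}$ the center and radius of $5\ball_{k,i}$. Using \eqref{eq:density} with $k+1$ and $W=O\cap5\ball_{k,i}$, we get $\nrm{\1_{E_{k,i}}F}\lesssim2^kt_{k,i}^{d/2}$. Hence
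\[
\sum_{k,i}t_{k,i}^{d/2}\nrm{\1_{E_{k,i}}F}\lesssim\sum_k2^k|\Omega_k|\lesssim\|SF\|_1.\qedhere
\]
\end{proof}

If $\int_0^R\|F_t\|_1\dtt<\infty$, put
\[
\pi F=\int_0^RT_tF_t\,\dtt .
\]
By Lemma~\ref{lem:kernel} we have $\|\pi F\|_1\lesssim\int_0^R\|F_t\|_1\dtt$.

\begin{proposition}\label{prop:synthesis}
Suppose that $\int_0^R\|F_t\|_1\dtt<\infty$, that $F_t=0$ for small $t$, and that $SF\in\L^1$. Then $\|\Pi\pi F\|_{\H^1_D}\lesssim\|SF\|_1$.
\end{proposition}

\begin{proof}
With the sets from Lemma~\ref{lem:stopping}, $\Pi\pi F=\sum_j\Pi\pi(\1_{E_j}F)$ in $\L^1$. So it suffices to prove
\[
\|\Pi\pi G\|_{\H^1_D}\lesssim r^{d/2}\nrm{G}
\]
for a single piece $G=\1_{E_j}F$, which vanishes outside $(0,r]\times O(x,r)$. Put
\[
u=\int_0^Rt^2\e^{-t^2L}G_t\,\dtt .
\]
The integral runs over a compact range of positive times and converges in the graph norm of $L$. Thus $u\in\mathsf D(L)$ and $Lu=\pi G$. For $w\in\L^2$, Lemma~\ref{lem:L2} gives
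\[
|(Lu\,|\,w)|\leq\int_0^R\|G_t\|_2\|T_t^*w\|_2\,\dtt\lesssim\nrm{G}\,\|w\|_2,
\]
so $\|Lu\|_2\lesssim\nrm{G}$. For $i\geq1$, the set $O\setminus\ball_i$, where $\ball_i=\ball(x,2^ir)$, has distance at least $2^{i-1}r$ from $O(x,r)$. The off-diagonal bounds for $T_t$ and $t\nabla\e^{-t^2L}$, together with $t\leq r$, give
\[
\|Lu\|_{\L^2(O\setminus\ball_i)}+r^{-1}\|\nabla u\|_{\L^2(O\setminus\ball_i)}\lesssim\int_0^{r\wedge R}\Bigl(\frac{t}{2^ir}\Bigr)^{d}\|G_t\|_2\,\dtt\lesssim2^{-id}\nrm{G}.
\]
Now apply Lemma~\ref{lem:flux}.
\end{proof}

\begin{proof}[Proof of the inclusion]
Let $f\in\H^1_L$.

\textbf{Step 1: a reproducing formula in $\L^1$.} Put $\Psi_s=\e^{-s^2L}+T_s$, so that $-s\partial_s\Psi_s=2s^4L^2\e^{-s^2L}$. With $\omega(\sigma)=\frac12\sigma^2(1+\sigma^2)^{-2}$ this means $T_tT_{\sigma t}=-\omega(\sigma)\,t\partial_t\Psi_{t\sqrt{1+\sigma^2}}$. Define
\[
\Phi_t=\int_0^\infty\omega(\sigma)\,\Psi_{t\sqrt{1+\sigma^2}}\;\nu(\d\sigma)\qquad\&\qquad\kappa=\int_0^\infty\omega\,\d\nu>0 .
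\]
By Lemma~\ref{lem:kernel}, the operators $\Phi_t$ are uniformly bounded on $\L^1$, and
\begin{equation}\label{eq:large}
\|\Phi_tf\|_2\lesssim(t\wedge R)^{-d/2}\|f\|_1 .
\end{equation}
For $v\in\L^1\cap\L^2$ and finite $0<\alpha<\beta\leq R$, \eqref{eq:sub} and the fundamental theorem of calculus give
\begin{equation}\label{eq:repro}
\int_\alpha^\beta T_tQ_tv\,\dtt=\Phi_\alpha v-\Phi_\beta v .
\end{equation}
Moreover, $\Phi_\alpha v\to\kappa v$ in $\L^2$ as $\alpha\to0$, because $\Psi_s$ is uniformly bounded on $\L^2$ and tends strongly to the identity. By density of $\L^1\cap\L^2$ in $\L^1$, \eqref{eq:repro} holds for $v=f$, and $\Phi_\alpha f\to\kappa f$ in $\L^1+\L^2$.

\textbf{Step 2: passage to the limit.} For large $n$ let $\alpha_n=1/n$, and let $\beta_n=R$ if $R<\infty$ and $\beta_n=n$ otherwise. Let $F_n$ equal $Qf$ for $\alpha_n<t<\beta_n$ and zero elsewhere. Proposition~\ref{prop:synthesis} applies to $F_n$ and to $F_n-F_m$. By dominated convergence, $\|S(F_n-F_m)\|_1\to0$ as $n,m\to\infty$. Hence $\Pi\pi F_n$ converges in $\H^1_D$ to some $g$ with
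\[
\|g\|_{\H^1_D}\lesssim\|S(Qf)\|_1 .
\]
On the other hand, $\Pi\pi F_n=\Pi\Phi_{\alpha_n}f-\Pi\Phi_{\beta_n}f$ by \eqref{eq:repro}. We take the limit in $\L^1+\L^2$ and use $\Pi f=f$. If $R=\infty$, then \eqref{eq:large} gives $\kappa f=g$. If $R<\infty$, then $\kappa f=g+\Pi\Phi_Rf$, and Lemma~\ref{lem:Pi}~(i) with \eqref{eq:large} gives $\|\Pi\Phi_Rf\|_{\H^1_D}\lesssim\|f\|_1$. In both cases $f\in\H^1_D$ and $\|f\|_{\H^1_D}\lesssim\|f\|_{\H^1_L}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[large times]
The introduction of~\cite{BB} uses the square function in which $t$ runs over $(0,\infty)$. This gives the same space. For $R=\infty$ there is no difference, and the proof above shows that $\|f\|_1$ can even be omitted from the norm. For $R<\infty$ the additional part has $\L^1$-norm $|O|^{1/2}(\int_R^\infty\|Q_tf\|_2^2\,\dtt)^{1/2}$. By \eqref{eq:sub} and Minkowski's inequality, followed by \eqref{eq:factor} with $\tau=(\sigma\wedge1)R/2$ and Lemma~\ref{lem:L2}, this is at most
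\[
|O|^{1/2}\int_0^\infty\Bigl(\int_{\sigma R}^\infty\|T_sf\|_2^2\,\frac{\d s}{s}\Bigr)^{1/2}\nu(\d\sigma)\lesssim R^{d/2}\int_0^\infty\|\e^{-\tau^2L}f\|_2\,\nu(\d\sigma)\lesssim\|f\|_1 .
\]
\end{remark}

\end{document}
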